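# The time scale for time-reversal focusing of a soliton gas in disordered replicas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solution of the defocusing nonlinear Schrödinger equation is sent through a disordered medium for a time $T$, reversed, and sent back through a different medium. We prove that it returns to its input with an $L^2$ error at most $C\delta T^2\log T$ whenever this quantity is small, where $\delta$ is the $H^{-1/2}$ size of the disorder. The amplitude of the disorder need not be small. For a gas of dark solitons, $C$ does not depend on the number of solitons, and the estimate holds beyond wave breaking. The bound is optimal up to the logarithm: at $T\sim\delta^{-1/2}$ the echo of a single black soliton can be displaced by a finite distance, which we compute. The proof rests on an almost linear bound in time for the linearized flow about an arbitrary bounded background.

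## I. Introduction

A time-reversed wave retraces its path even through a strongly scattering medium [1]. For linear waves, the loss of focusing caused by a change of medium between the two passages has been characterized rigorously [2]. Nonlinear waves are less well understood. Dissipative shocks destroy refocusing [3], whereas solitary waves and breathers can be reversed [4,5].

Fratalocchi, Armaroli and Trillo [6] considered a gas of $2N-1$ dark solitons released by a dispersive shock. They observed numerically that it refocuses through a different replica of the disorder when the correlation length is far below the soliton width. They supported this with a replica statistic and an approximate Hamiltonian argument. This leaves open how large the error is, how long reversibility lasts, and how both depend on $N$.

The difficulty is the amplification of small errors. Gronwall's inequality allows a factor $e^{CT}$, and in soliton units the shock forms at $T\sim N$. It therefore requires a correlation length exponentially small in $N$.

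The closest results known to us do not remove this obstacle. Homogenization of a nonlinear Schrödinger equation (NLS) with random coefficients has been proved on fixed time intervals [7]. Global flows for non-decaying data have recently been constructed [8,9], but the Lipschitz constants of Ref. [8] have no explicit growth law. The orbital stability theorem of Ref. [10] concerns a fixed number of separated solitons and allows their positions to drift. Squared eigenfunctions solve linearized integrable equations about decaying or explicit backgrounds [11–14], but we know of no resulting bound that is uniform in $N$.

Here we prove that refocusing holds as long as $\delta T^2\log T$ is small, uniformly in $N$, and that it can fail once $\delta T^2$ is of order one. Section II sets up the model and bounds the gas. Section III shows that the integrable flow amplifies errors by at most $t\log t$. Section IV contains the two theorems on time reversal and the application to random replicas.

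## II. The model and the soliton gas

We work with

$$iu_t+u_{xx}=\mathcal N(u)+2V(x)u,\qquad \mathcal N(u)=2(|u|^2-1)u. \tag{1}$$

The model of Ref. [6], with background amplitude $N$, has field $Nu$, position $X=x/N$, time $t/N^2$ and disorder $R(X)=N^2V(NX)$.

A solution is *clean* if $V=0$. It is *regular* if it is smooth and each derivative is bounded on bounded time intervals. We write $\|\cdot\|$ for the $L^2$ norm and its operator norm. The wave to be reversed is any regular clean solution $q$ with

$$|\partial_x^jq|\le M\quad\text{on }\mathbb R\times[0,T],\qquad j=0,1,2,3, \tag{2}$$

where $M\ge1$. No decay is assumed.

The clean equation is the compatibility condition of $\psi_x=\mathcal A\psi$ and $\psi_t=\mathcal B\psi$ [15], where

$$\mathcal A=-i\lambda\sigma_3+Q,\qquad \mathcal B=-i(2\lambda^2+|q|^2-1)\sigma_3+2\lambda Q+i\sigma_3Q_x,\qquad Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}.$$

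Write $\lambda=\alpha+i\kappa$. Every simultaneous solution satisfies

$$d(\psi^*\sigma_3\psi)=2\kappa\,\psi^*\big[dx+(4\alpha+2i\sigma_3Q)\,dt\big]\psi. \tag{3}$$

For $\kappa>0$ let $\psi^\pm$ be the Weyl solutions, square integrable at $x=\pm\infty$. This property persists in time because $\mathcal B$ is bounded. Their Wronskian $W=\psi_1^-\psi_2^+-\psi_2^-\psi_1^+$ is constant. For $\kappa<0$ we set $\psi^\pm(\lambda)=\sigma_1\overline{\psi^\pm(\bar\lambda)}$.

For $\kappa>0$, Eq. (3) gives $J^\pm:=\mp\psi^{\pm*}\sigma_3\psi^\pm>0$. The analytic functions $m^+=\psi_1^+/\psi_2^+$ and $m^-=\psi_2^-/\psi_1^-$ thus have modulus less than one. Integrating the Riccati equation $m^+_x=-2i\lambda m^++q-\bar q(m^+)^2$ and its analogue for $m^-$ gives

$$m^+(x)=-\int_0^\infty e^{2i\lambda s}\big[q-\bar q(m^+)^2\big](x+s)\,ds,\qquad m^-(x)=\int_0^\infty e^{2i\lambda s}\big[\bar q-q(m^-)^2\big](x-s)\,ds. \tag{4}$$

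In particular $|m^\pm|\le\|q(t)\|_\infty/\kappa$.

Up to a constant phase, the input of Ref. [6] is

$$q(x,0)=w\tanh(wx/N)+iv,\qquad w^2+v^2=1,\quad w>0. \tag{5}$$

Its clean evolution is regular [8, Theorem 3]. We check that, for integer $N$, it satisfies (2) for all $T$ with an absolute constant $M$.

In the variable $\xi=wx/N$, the function $\phi=\psi_1+\psi_2$ obeys

$$-\phi_{\xi\xi}-N(N-1)\operatorname{sech}^2\xi\;\phi=N^2w^{-2}(\lambda^2-1)\phi .$$

This Pöschl–Teller equation is reflectionless. Hence $\psi^+$ is proportional to $\sigma_1\overline{\psi^-}$ for real $|\lambda|>1$. Both vectors solve the same equation in $t$, so $m^+=\overline{m^-}$ there at all times.

We now argue as in Ref. [16]. By reflection, $m^+$ extends analytically to $\mathbb C\setminus[-1,1]$ with modulus at most one. Thus $m^+=\sum_{j\ge1}c_j\lambda^{-j}$ with $|c_j|\le1$. The Riccati equation yields

$$q=2ic_1,\qquad \partial_xc_j=-2ic_{j+1}-\bar q\sum_{k+l=j}c_kc_l .$$

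By induction, every $x$-derivative of $q$ is bounded independently of $N$, $v$ and $t$.

## III. Error growth in the integrable regime

Linearizing the clean equation gives, for $F=(f,\bar f)$,

$$iF_{1t}+F_{1xx}=(4|q|^2-2)F_1+2q^2F_2,\qquad -iF_{2t}+F_{2xx}=(4|q|^2-2)F_2+2\bar q^2F_1. \tag{6}$$

We allow arbitrary complex pairs $F$ and denote the propagator by $S(t,s)$. The estimate is needed for all solutions near the gas, so we use a weaker hypothesis than (2).

**Proposition.** *Let $q$ be a regular clean solution on a time interval, and let $M,A\ge1$. Suppose that $\int_I\|q(s)\|_\infty^2ds\le M^2$ on every subinterval $I$ of length at most one, and that $\int_x^{x+1}|q_x|^2\le A^2$ for all $x$ and all times. Then*

$$\|S(t,s)\|\le C_M(1+|t-s|)\log(2+|t-s|+A). \tag{7}$$

In this section implicit constants depend only on $M$. Since $\frac d{dt}\|F\|\le2\|q\|_\infty^2\|F\|$, time intervals of bounded length cost a constant factor. Each unit interval contains a time with $\|q\|_\infty\le M$. Using time translation and reversal, we may therefore assume

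$$s=0,\qquad t\ge1,\qquad \|q(0)\|_\infty,\ \|q(t)\|_\infty\le M.$$

Put $\eta=1/t$, $\kappa_0=2M$, $p=(x,t)$, $p'=(y,0)$ and $\alpha_0=(y-x)/4t$.

Let $\Omega(\lambda)$ be the transfer matrix, defined by $\psi(p)=\Omega\psi(p')$. It is entire in $\lambda$. For nonreal $\lambda$ write $\Omega=\Omega^++\Omega^-$, where $\Omega^\pm$ transports $\psi^\pm$ and annihilates $\psi^\mp$.

### A. Characteristics of the Weyl solutions

We measure vectors in a norm adapted to the Weyl solutions, a device familiar from Kotani theory [17]. For $\kappa>0$ define

$$P=\frac{\psi^+\psi^{+*}}{J^+}+\frac{\psi^-\psi^{-*}}{J^-},\qquad H=\frac{P}{\sqrt{\det P}},\qquad D=\frac P{\det P},\qquad r=\operatorname{tr}D,\qquad \theta=\frac12\log\frac{J^-}{J^+}.$$

Direct computation gives $P_{11}=P_{22}$ and

$$\det P=\frac{|W|^2}{J^+J^-}=\frac{|1-m^+m^-|^2}{(1-|m^+|^2)(1-|m^-|^2)}\ge1 .$$

It also shows that $D$ is the Hermitian part of the analytic matrix

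$$\frac1{1-m^+m^-}\begin{pmatrix}1+m^+m^-&2m^+\\2m^-&1+m^+m^-\end{pmatrix}.$$

Hence $D$ is positive definite and harmonic in $\lambda$. Equation (3) gives

$$\theta_x=\kappa\operatorname{tr}P\ge2\kappa,\qquad \theta_t=\kappa\operatorname{tr}\big[P(4\alpha+2i\sigma_3Q)\big]. \tag{8}$$

At each point of space-time we use the norm $(\xi^*H^{-1}\xi)^{1/2}$ on $\mathbb C^2$. For $\xi=c_+\psi^++c_-\psi^-$ its square is $|W|(|c_+|^2e^{-\theta}+|c_-|^2e^{\theta})$. Let $|Z|_\lambda$ be the norm of a matrix $Z$ as a map from $p'$ to $p$, and put $\Delta(\lambda)=\theta(p)-\theta(p')$. Then

$$|\Omega^\pm(\lambda)|_\lambda=e^{\mp\Delta/2},\qquad |\Omega(\lambda)|_\lambda=e^{|\Delta|/2}. \tag{9}$$

Since $\det H=1$ and $(\operatorname{tr}H)^2=\theta_xr/\kappa$, the Euclidean matrix norm satisfies

$$|Z|^2\le\omega|Z|_\lambda^2,\qquad \omega:=\operatorname{tr}H(p)\operatorname{tr}H(p')=\kappa^{-1}\big[\theta_x(p)r(p)\,\theta_x(p')r(p')\big]^{1/2}. \tag{10}$$

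At any time $s$, the matrix $D$ is comparable to the identity when $\kappa\ge2\|q(s)\|_\infty$, because then $|m^\pm|\le\frac12$. Positivity and harmonicity have three further consequences.

1. By Harnack's inequality, the norms belonging to $\lambda$ and $\mu$ are uniformly equivalent if $|\mu-\lambda|\le\kappa/2$.

2. By the Poisson representation, $D/\kappa$ is nonincreasing in $\kappa$. Therefore
$$\theta_x=\kappa\operatorname{tr}D^{-1}\lesssim\kappa+\|q(s)\|_\infty. \tag{11}$$

3. The value $r(n+i\kappa+i\kappa_0)$ dominates the Poisson integral of $r(\cdot+i\kappa)$. At times $0$ and $t$ this gives
$$\int_n^{n+1}r(\alpha+i\kappa)\,d\alpha\lesssim1\qquad(n\in\mathbb Z,\ \kappa>0). \tag{12}$$

By (8), the level curves of $\theta$ are graphs $x(s)$ with $|\dot x+4\alpha|\le2|q|$. Since $\int_0^t\|q\|_\infty ds\le2Mt$, it follows that

$$\operatorname{sgn}(\alpha-\alpha_0)\,\Delta\ge8\kappa t\,(|\alpha-\alpha_0|-M)\quad\text{if }|\alpha-\alpha_0|\ge M. \tag{13}$$

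The next lemma says that one level curve serves all spectral parameters within distance $1/t$, including real ones.

**Lemma 1.** *Let $\eta\le\kappa\le\kappa_0+1$ and $|\Delta(\lambda)|\le\Delta_0$. Then $|\Omega(\mu)|_\lambda\le C$ for $|\mu-\lambda|\le\eta$, and $|\Delta(\mu)|\le C$ for $|\mu-\lambda|\le\eta/2$. Here $C$ depends only on $M$ and $\Delta_0$.*

*Proof.* Go from $p'$ along its level curve up to time $t$, and then horizontally to $p$.

On the level curve, transport at parameter $\lambda$ is an isometry. Replacing $\lambda$ by $\mu$ changes its generator $\dot x\mathcal A+\mathcal B$ by

$$(\mu-\lambda)\big[Z-2i(\mu+\lambda-2\alpha)\sigma_3\big],\qquad Z=-i(\dot x+4\alpha)\sigma_3+2Q\in su(1,1).$$

Because $H_{11}=H_{22}$ and $\det H=1$, we have $H^{1/2}\in SU(1,1)$. Thus $\tilde Z=H^{-1/2}ZH^{1/2}$ lies in $su(1,1)$, and $\operatorname{tr}(\sigma_3\tilde Z)=\operatorname{tr}(H\sigma_3Z)$. This trace vanishes, since $0=\dot\theta=i\kappa\operatorname{tr}(P\sigma_3Z)$. So $\tilde Z$ is off-diagonal and Hermitian, and the adapted norm of $Z$ is

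$$|\tilde Z|=(-\det Z)^{1/2}\le2|q|.$$

The adapted norm of $\sigma_3$ is at most $\operatorname{tr}H\le\operatorname{tr}P$, and $|\mu+\lambda-2\alpha|\le3\kappa$. By (11), the change in the generator has integrated norm

$$\lesssim\eta\int_0^t(1+\|q\|_\infty)\,ds\lesssim1.$$

On any part of the horizontal segment, transport at $\lambda$ has norm at most $e^{\Delta_0/2}$. The change in its generator has integrated norm at most $\eta\int\operatorname{tr}P\,dx\le\Delta_0$.

Gronwall's inequality proves the first claim. The second follows from (9) at $\mu$ and the equivalence of norms. ∎

### B. The Green's function

For any simultaneous solution $\psi$, differentiation shows that $(\psi_1^2,\psi_2^2)$ solves (6). We need a completeness relation for these squares, of the kind Kaup found for decaying potentials [11].

With $\circ$ denoting the entrywise product, put

$$E=-(\Omega\circ\Omega)\sigma_3,\qquad E^\pm=-(\Omega^\pm\circ\Omega^\pm)\sigma_3,\qquad E^0=E-E^+-E^-.$$

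The columns of these matrices solve (6) in the variable $p$. Each entry of $E^0$ has the form $\pm2n_i(p)n_j(p')$, where $n_i=\psi_i^+\psi_i^-/W$. For $\kappa>0$,

$$(n_1,n_2)=\frac{(m^+,m^-)}{1-m^+m^-},\qquad n_1(\bar\lambda)=-\overline{n_2(\lambda)},\qquad n_2(\bar\lambda)=-\overline{n_1(\lambda)}. \tag{14}$$

Let $\Gamma$ be the clockwise boundary of the strip $|\kappa|<\kappa_0$. For $0<\epsilon\le1$ define

$$K_\epsilon=\frac1\pi\int_\Gamma e^{-\epsilon\lambda^2}E^+d\lambda=-\frac1\pi\int_\Gamma e^{-\epsilon\lambda^2}(E^-+E^0)\,d\lambda. \tag{15}$$

The two forms agree because $E$ is entire and grows at most exponentially in the strip. We claim that $K_\epsilon$ tends to the kernel of $S(t,0)$. To see this, let the time coordinate of $p$ vary in $[0,t]$.

At time zero, for $\kappa\ge\kappa_0$,

$$\Omega^+=\frac{\exp\big[i\lambda(x-y)+\int_y^x\bar qm^+\big]}{1-m^+(y)m^-(y)}\begin{pmatrix}m^+(x)\\1\end{pmatrix}\big(-m^-(y),\,1\big),$$

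and there is an analogous formula for $\Omega^-$. Using $|m^\pm|\le M/\kappa$, we find $E^0=O(\kappa^{-2})$ and

$$E^+=e^{2i\lambda|x-y|}\operatorname{diag}(0,1)+O(\kappa^{-1}e^{-\kappa|x-y|})\qquad(x\ge y),$$

$$-E^-=e^{2i\lambda|x-y|}\operatorname{diag}(1,0)+O(\kappa^{-1}e^{-\kappa|x-y|})\qquad(x\le y).$$

The lower half-plane follows from $E^\pm(\bar\lambda)=-\sigma_1\overline{E^\pm(\lambda)}\sigma_1$.

Use the first form of (15) for $x\ge y$ and the second for $x<y$. The leading terms give $(\pi\epsilon)^{-1/2}e^{-(x-y)^2/\epsilon}$ times the identity matrix.

For the other terms, move the contour to $|\kappa|=\kappa_0+|\alpha|/3$. The Gaussian is bounded there uniformly in $\epsilon$, so their contribution is $O(1+\log_+|x-y|^{-1})$. For $x\ne y$ it converges as $\epsilon\to0$, and the limit is zero, as one sees by closing the two contours at $\pm i\infty$. Hence, for $F\in C_c^\infty$, the function $F_\epsilon=\int K_\epsilon F\,dy$ tends to $F$ at time zero as a tempered distribution.

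On $\Gamma$, evolution up to time $t$ multiplies these bounds by at most $e^{C_{q,t}(1+|\alpha|)}$. For fixed $\epsilon$, therefore, $F_\epsilon$ is a bounded solution of (6). The pairing $\int(F_{\epsilon,1}G_2-F_{\epsilon,2}G_1)\,dx$ with any Schwartz solution $G$ of (6) is conserved. Since $q$ is regular, (6) preserves the Schwartz class in both time directions. Thus $F_\epsilon(t)\to S(t,0)F$ as a distribution, as claimed.

We now choose between the two forms of (15) according to the sign of $\Delta$. Let $\Sigma$ be a smooth step, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put

$$\lambda_*=\alpha+i\kappa_*,\qquad \kappa_*=\max(|\kappa|,\eta).$$

Let $\chi(\lambda)$ be the convolution in $\lambda$ of $\Sigma(\Delta(\lambda_*))$ with a radial mollifier of radius $\eta/4$. In the closed strip it has the following properties.

- By (11), $\chi$, $\chi_x$, $\chi_y$ and $\chi_{xy}$ are $O(1)$. Their derivatives with respect to $\bar\lambda$ are $O(t)$.
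- By Lemma 1, all these derivatives of $\chi$ vanish unless $|\Delta(\lambda_*)|\le C$. Also $\chi=0$ if $\Delta(\lambda_*)<-C$, and $\chi=1$ if $\Delta(\lambda_*)>C$.
- By (13), $\chi=\mathbf 1_{\alpha>\alpha_0}$ when $|\alpha-\alpha_0|\ge M+1$.

Insert $E^+=\chi E^++(1-\chi)(E-E^--E^0)$ in (15), apply Stokes' theorem to the term containing $E$, and let $\epsilon\to0$. The kernel $K$ of $S(t,0)$ is then

$$\pi K=\int_\Gamma\big[\chi E^+-(1-\chi)E^-\big]d\lambda+2i\iint_{|\kappa|<\kappa_0}E\,\partial_{\bar\lambda}\chi\;d\alpha\,d\kappa-\int_\Gamma(1-\chi)E^0d\lambda. \tag{16}$$

The limit is locally uniform in $(x,y)$. Indeed, the first integrand decays exponentially by (9) and (13), the second has compact support, and the third is $O(|\lambda|^{-2})$ by (18) below.

### C. Norm of the Green's function

*The first two terms of (16).* Let $k$ be an entry of $\chi E^+$ or $(1-\chi)E^-$ on $\Gamma$, or of $t^{-1}E\,\partial_{\bar\lambda}\chi$ in the strip. Put $n=\lfloor\alpha\rfloor$.

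We have $\Omega_x=\mathcal A(p)\Omega$ and $\Omega_y=-\Omega\mathcal A(p')$, and the same equations hold for $\Omega^\pm$. Hence $\partial_x\pm in$ and $\partial_y\pm in$ map each entry to a combination of entries with bounded coefficients. The first sign is fixed by the row and the second by the column. With these signs, (9), (10), Lemma 1 and the properties of $\chi$ give

$$\big|(1+\partial_x\pm2in)(1+\partial_y\pm2in)k\big|\lesssim\omega e^{-|\Delta|},$$

where the right side is evaluated at $\lambda_*$. For $\kappa<0$ we have used conjugation symmetry.

For test functions $f,g$ let $f_n=(1-\partial_y\pm2in)^{-1}f$, and define $g_n$ likewise. Note that

$$\int e^{-|\Delta|}\theta_x(p)\,dx=\int e^{-|\Delta|}\theta_x(p')\,dy=2 .$$

Integration by parts and the Cauchy–Schwarz inequality therefore give

$$\Big|\iint g\,k\,f\,dx\,dy\Big|\lesssim\frac1{\kappa_*}\Big(\int|g_n|^2r(p)\,dx\Big)^{1/2}\Big(\int|f_n|^2r(p')\,dy\Big)^{1/2}.$$

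Integrate over $\alpha\in[n,n+1]$ using (12), and sum over $n$. Plancherel's theorem gives $\sum_n\|f_n\|^2\lesssim\|f\|^2$. The kernel $\int k\,d\alpha$ thus has operator norm $\lesssim1/\kappa_*$, and the first two terms of (16) have norm

$$\lesssim1+t\int_0^{\kappa_0}\frac{d\kappa}{\max(\kappa,\eta)}\lesssim t\log(2+t). \tag{17}$$

*The last term of (16).* At times $0$ and $t$, for $\kappa\ge\kappa_0$, we have

$$\int|m^\pm|^2d\alpha\lesssim\frac1\kappa,\qquad |m^\pm|\lesssim\frac A{|\lambda|},\qquad (m^+,m^-)=\frac{(q,-\bar q)}{2i\lambda}+O\Big(\frac{A^2}{|\lambda|\kappa^{1/2}}\Big). \tag{18}$$

For the terms of (4) that do not contain $m^\pm$, the first bound is Plancherel's theorem and the others follow from one integration by parts. The quadratic term is at most $\frac18\sup_x|m^\pm|$, and the same holds for $L^2$ norms over bounded intervals of $\alpha$. It can therefore be absorbed, which proves the first two bounds. It is then $O(A^2\kappa^{-1}|\lambda|^{-2})$, which proves the third.

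Fix real $\beta$ and $\kappa\ge\kappa_0$. Integration in $x$ or $y$ equals $4t$ times integration in $\alpha_0$. By Cauchy–Schwarz, (14) and the first bound in (18),

$$\text{the kernel }|E^0(\alpha_0+\beta\pm i\kappa)|\text{ has operator norm }\lesssim t/\kappa. \tag{19}$$

Replacing $\chi$ by $\mathbf 1_{\alpha>\alpha_0}$ thus costs $O(t)$. After this replacement we rotate the two half-lines to the vertical and obtain

$$K^0=i\int_{|\kappa|>\kappa_0}E^0(\alpha_0+i\kappa)\,d\kappa .$$

Let $\Lambda=\kappa_0+A^6$, and first restrict to $|\alpha_0|\le\Lambda$. Heights $|\kappa|\le\Lambda$ contribute $O(t\log\Lambda)$ by (19). Greater heights give a kernel of size $O(1/\Lambda)$ supported in $|x-y|\le4t\Lambda$, which has norm $O(t)$.

Now let $|\alpha_0|>\Lambda$. By (14) and (18),

$$E^0=Z_0\lambda^{-2}+O(A^3|\lambda|^{-2}|\kappa|^{-1/2}),$$

with the same bounded matrix $Z_0(p,p')$ in both half-planes. The leading term integrates to

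$$Z_0\big[(\alpha_0+i\kappa_0)^{-1}-(\alpha_0-i\kappa_0)^{-1}\big]=O(\alpha_0^{-2}).$$

Hence $|K^0|\lesssim A^3|\alpha_0|^{-3/2}$. By Young's inequality this part has norm $\lesssim tA^3\Lambda^{-1/2}\le t$.

Together with (17), these bounds prove the Proposition. ∎

## IV. Time reversal in two replicas

Let $\Phi^V_t$ be the flow of (1). Propagation in a medium $V_1$, phase conjugation, and propagation in a medium $V_2$ produce the complex conjugate of

$$u_{\rm echo}=\Phi^{V_2}_{-T}\,\Phi^{V_1}_T\,q(0).$$

A constant added to both potentials cancels from this expression.

**Theorem 1.** *For each $M\ge1$ there are $c,C>0$ with the following property. Let $T\ge2$, and let $q$ be a regular clean solution satisfying (2). Let $V_1,V_2\in C_c^\infty(\mathbb R)$ be real with $|V_j|\le M$, and put*

$$\delta=\|V_1\|_{H^{-1/2}}+\|V_2\|_{H^{-1/2}}.$$

*If $\delta T^2\log T\le c$, then*

$$\|u_{\rm echo}-q(0)\|\le C\,\delta\,T^2\log T. \tag{20}$$

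*For the gas (5) the constants are independent of $N$ and $v$.*

The derivatives and supports of the potentials do not enter the constants. We first bound the error made in a short time and then add up these errors. In Secs. IV A and IV B, $V$ is $V_1$, $V_2$ or $0$, we assume $\delta\le1$, and implicit constants depend only on $M$.

### A. Averaging over a short time

All solutions below have $f=u-q\in H^k$ for every $k$. As in Ref. [8], we use a relative energy. With $U(u)=(|u|^2-1)^2$, set

$$\mathcal E=\int\Big[|f_x|^2+U(q+f)-U(q)-dU(q)f+2V(|u|^2-|q|^2)\Big]dx .$$

This is the Hamiltonian for $f$, so only its explicit time dependence contributes to its derivative:

$$\dot{\mathcal E}=\int\Big\{\big[dU(q+f)-dU(q)-d^2U(q)f\big]q_t+4V\operatorname{Re}(\bar q_tf)\Big\}dx .$$

By (2), both $Vq$ and $Vq_t$ have $H^{-1}$ norm $\lesssim\delta$. Hence

$$|\dot{\mathcal E}|\lesssim\int(|f|^2+|f|^3)\,dx+\|f\|_{H^1}.$$

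For large $C$, the quantity $\mathcal E+C(1+\|f\|^2)$ controls $\|f\|_{H^1}^2+\int|f|^4$. It obeys a linear Gronwall inequality with a constant depending also on $\|V\|$. The standard local $H^k$ theory therefore gives solutions on all of $[0,T]$, depending smoothly on the data.

Suppose that $\|f\|\le1$ on a time interval. Then $\|f\|_\infty^2\le\|f_x\|$, so $\mathcal E=\|f_x\|^2+O(1+\|f_x\|)$ and $|\dot{\mathcal E}|\lesssim1+\|f_x\|$. For any two times in that interval it follows that

$$\|f_x(s)\|\lesssim\|f_x(s')\|+T. \tag{21}$$

**Lemma 2.** *There is $h_0=h_0(M)\in(0,1]$ with the following property. Let $u$ solve (1), let $z$ be the clean solution with $z(s_0)=u(s_0)$, and suppose $\|u(s_0)-q(s_0)\|\le1$. Then, on the times $s\in[0,T]$ with $|s-s_0|\le h_0$,*

$$\|z\|_{L^4_sL^\infty_x}\lesssim1,\qquad \|u(s)-z(s)\|\lesssim\delta .$$

*Proof.* Shift time so that $s_0=0$. Let $Y$ be the decaying solution of $Y''-Y=2V$, so that $\|Y\|_{H^1}+\|Y\|_\infty\lesssim\delta$. Then $g=u-q-Yq$ satisfies

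$$ig_s+g_{xx}=\mathcal N(u)-\mathcal N(q)+2Vg+e, \tag{22}$$

where $e=2VYq-Y\mathcal N(q)-2Y'q_x-Yq$ has norm $\|e\|\lesssim\delta$.

The right side of (22) has $L^2$ norm $\lesssim(1+\|g\|_\infty^2)(1+\|g\|)$. Let $b$ be the norm of $g$ in $L^\infty L^2\cap L^4L^\infty$. The Strichartz estimate, used as in Ref. [18], gives $b\lesssim1+h_0^{1/2}(1+b)^3$. By continuity, $b\lesssim1$ for small $h_0$. The right side of (22) is then bounded in $L^1L^2$. The same argument with $V=0$ bounds $z$.

To exploit the oscillation of $V$, consider the operator

$$\Xi(s)=\int_0^se^{-is'\partial_x^2}\,V\,e^{is'\partial_x^2}\,ds',\qquad |s|\le1 .$$

The part of $V$ with frequencies $|\xi|\le1$ is $O(\delta)$ in $L^\infty$. For the remaining part, the squared Hilbert–Schmidt norm of $\Xi(s)$ is a constant multiple of

$$\int_{|\xi|>1}|\hat V(\xi)|^2\int\Big|\int_0^se^{is'\xi(2k-\xi)}ds'\Big|^2dk\,d\xi=\pi|s|\int_{|\xi|>1}\frac{|\hat V(\xi)|^2}{|\xi|}\,d\xi .$$

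This computation is dual to the bilinear identity of Ozawa and Tsutsumi [19]. It shows that $\|\Xi(s)\|\lesssim\delta$.

The function $\tilde g=e^{-is\partial_x^2}g$ has $\tilde g_s$ bounded in $L^1L^2$. Therefore

$$\int_0^se^{-is'\partial_x^2}Vg\,ds'=\Xi(s)\tilde g(s)-\int_0^s\Xi\,\tilde g_s\,ds'=O(\delta)\quad\text{in }L^2 .$$

Finally, $u-z-Yq$ has initial norm $O(\delta)$. Its source term is the right side of (22) with $\mathcal N(q)$ replaced by $\mathcal N(z)$. Duhamel's formula gives

$$\|u-z\|(s)\lesssim\delta+\Big|\int_0^s(1+\|u\|_\infty^2+\|z\|_\infty^2)\,\|u-z\|\,ds'\Big|,$$

and Gronwall's inequality finishes the proof. ∎

### B. Accumulation of the errors

We prove Theorem 1 by the telescoping argument familiar from numerical analysis. Divide each passage into $n=\lceil T/h_0\rceil$ equal steps. For $0\le k\le2n$, let $u_k$ be the field after $k$ steps and $t_k$ its time. Thus $t_0=t_{2n}=0$ and $t_n=T$.

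Let $z_k$ be the clean solution on $[0,T]$ with $z_k(t_k)=u_k$. Then $z_0=q$ and $z_{2n}(0)=u_{\rm echo}$. We show by induction that

$$\sup_{0\le s\le T}\|z_k(s)-q(s)\|\le kB,\qquad B=C_1\delta T\log T. \tag{23}$$

The constant $C_1(M)$ is fixed below, and $c$ is then chosen so that $2nB\le\frac12$.

Assume (23) up to index $k$. By Lemma 2, the disordered field stays within $\frac12+O(\delta)\le1$ of $q$ during the first $k+1$ steps, and

$$\|u_{k+1}-z_k(t_{k+1})\|\lesssim\delta .$$

Apply (21) once to each passage and once to $z_k$. This shows that $u_{k+1}$ and $z_k(t_{k+1})$ both differ from $q(t_{k+1})$ by $O(T)$ in $H^1$, uniformly in $k$.

For $0\le\nu\le1$, let $z^\nu$ be the clean solution equal to $(1-\nu)z_k(t_{k+1})+\nu u_{k+1}$ at time $t_{k+1}$. Suppose that $\sup_s\|z^\nu-q\|\le1$. Lemma 2 and (21) then verify the hypotheses of the Proposition for $z^\nu$, with a constant $M'(M)$ in place of $M$ and with $A\lesssim T$. Since $\partial_\nu z^\nu$ solves the linearized equation,

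$$\sup_s\|\partial_\nu z^\nu(s)\|\le C_1\delta T\log T=B .$$

This defines $C_1$. Integrating from $\nu=0$ gives $\sup_s\|z^\nu-q\|\le(k+\nu)B\le\frac12$ for as long as the supposition holds. By continuity it holds up to $\nu=1$, which proves (23) for $k+1$.

Taking $k=2n$ and $s=0$ yields (20). ∎

### C. Random replicas

Return to the gas (5) and the units of Ref. [6]. Consider two media with correlation length $\ell$ and half-length $L\ge\ell$,

$$R_j(X)=\bar R+R_0\sum_{|k|\le L/\ell}\xi_{jk}\,\varphi(X/\ell-k).$$

Here $\varphi\in C_c^\infty(0,1)$ is a fixed real function with $|\varphi|\le1$. For each $j$, the real variables $\xi_{jk}$ are centered, uncorrelated and bounded by one. No relation between the two replicas is assumed. Let $R_0\le N^2$ and $N\ell\le\frac12$.

After the common mean is removed,

$$\mathbb E|\hat V_j(\xi)|^2\lesssim R_0^2N^{-2}L\ell\,|\hat\varphi(N\ell\xi)|^2,\qquad\text{so}\qquad \mathbb E\,\delta^2\lesssim R_0^2N^{-2}L\ell\log\frac1{N\ell}.$$

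Reversal at physical time $t_{\rm r}$ corresponds to $T=N^2t_{\rm r}$, which we take to be at least $2$. Theorem 1 and Markov's inequality give, for $0<\gamma\le1$,

$$\mathbb P\big(\|u_{\rm echo}-q(0)\|>\gamma\big)\le\frac{C_\varphi}{\gamma^2}\,R_0^2N^6t_{\rm r}^4\,L\ell\,\log\frac1{N\ell}\,\log^2(N^2t_{\rm r}). \tag{24}$$

The norm on the left is still taken in soliton units.

The scaling of Ref. [6] is $R_0\sim N$, $L\sim1$ and $t_{\rm r}\sim1/N$, a fixed multiple of the breaking time. In this scaling, (24) tends to zero as $N\to\infty$ whenever $\ell\le(N\log N)^{-4}$. An algebraically short correlation length therefore suffices.

### D. Breakdown of refocusing

The black soliton $q=\tanh x$ is the case $N=1$, $v=0$ of (5). Let $V_j=\varepsilon G_j$ with fixed real $G_j\in C_c^\infty$, and let $T=\tau\varepsilon^{-1/2}$ with fixed $\tau>0$. Define

$$\beta_j(a)=\int G_j(x+a)\tanh x\,\operatorname{sech}^2x\,dx .$$

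Solve $\ddot a=-2\beta_1(a)$ on $[0,\tau]$, starting from rest at the origin. From the final position and velocity, solve $\ddot a=-2\beta_2(a)$ backward to time zero. The position reached is

$$a_*=\big[\beta_1(0)-\beta_2(0)\big]\tau^2+O(\tau^4)\qquad(\tau\to0).$$

This particle law is known from formal perturbation theory [20,21]. We show that it governs the echo.

**Theorem 2.** *As $\varepsilon\to0$, $\big\||u_{\rm echo}|^2-\tanh^2(\cdot-a_*)\big\|\to0$. If $\beta_1(0)\neq\beta_2(0)$, there is consequently $c'>0$ such that, for all small $\tau$,*

$$\liminf_{\varepsilon\to0}\|u_{\rm echo}-q\|\ge c'\tau^2 .$$

Here $\delta T^2$ is a fixed multiple of $\tau^2$. Both the range of times in Theorem 1 and the error bound (20) are therefore optimal up to the logarithm.

*Proof.* Constants may depend on $G_1$, $G_2$ and $\tau$. On both passages write

$$u=e^{i\vartheta(t)}(q+f)(x-a(t),t),\qquad f=f_1+if_2,\qquad \int q'f_1=\int qq'f_2=0,$$

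and put

$$\zeta=|q+f|^2-q^2,\qquad b=\int q'f_2,\qquad d^2=\int\big(|f_x|^2+q'|f|^2+\zeta^2\big).$$

The implicit function theorem supplies $a$ and $\vartheta$ as long as $d$ is small, which we assume for now. Note that $|f(x)|\lesssim d(1+|x|)^{1/2}$.

*Energy.* Following Gravejat and Smets [22], expand $\mathcal H(u)=\int[|u_x|^2+(|u|^2-1)^2]$ as

$$\mathcal H(u)-\mathcal H(q)=\int\big(|f_x|^2-2q'|f|^2+\zeta^2\big)=\sum_{n\ge0}\big[n(n+1)-2\big]|c_n|^2+\|\zeta\|^2 .$$

Here $c_n$ are the coefficients of $f$ in the normalized Legendre polynomials of the variable $\tanh x$. The orthogonality conditions give $|c_0|^2=b^2/2$. Since $2qf_1=\zeta-|f|^2$, they also give $|c_1|\lesssim\|\zeta\|+d^2$.

The quantity $\mathcal H+2\int V_j|u|^2$ is conserved on each passage, so the left side is $O(\varepsilon)$. Hence

$$d^2\lesssim\varepsilon+b^2. \tag{25}$$

*Momentum.* The improper integral $\Pi=\int\operatorname{Im}(\bar uu_x)\,dx$ is initially zero and satisfies

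$$\dot\Pi=-2\int V_j'|u|^2=4\varepsilon\beta_j(a)+O(\varepsilon d). \tag{26}$$

Thus $\Pi=O(\varepsilon^{1/2})$.

For $|x|\ge1$ the modulus $|q+f|$ is uniformly close to $|q|$, because their difference is small in $L^2$ and bounded in $H^1$. Write $q+f=\operatorname{sgn}(x)|q+f|e^{i\phi}$ there, with $\phi(\pm1)=O(d)$. Then $\|\phi_x\|_{L^2(|x|>1)}\lesssim d$ and $q\phi=f_2+O(d^2|x|)$.

The current on this set is $(q^2+\zeta)\phi_x$. On $[-1,1]$ it is $(qf_2)'-2q'f_2+\operatorname{Im}(\bar ff_x)$. Integration by parts gives

$$\Pi=\phi(\infty)-\phi(-\infty)-2b+O(d^2).$$

Since $u(\pm\infty)=\pm1$, the phase difference lies in $2\pi\mathbb Z$. All other terms are small, so it vanishes. Thus $b=-\Pi/2+O(d^2)$. With (25), a continuity argument now gives $d\lesssim\varepsilon^{1/2}$ throughout both passages.

*Position.* With $V=V_j(\cdot+a)$, the equations for $f$ are

$$\partial_tf_1=\dot a(q'+f_1')+\dot\vartheta f_2-f_2''+2(\zeta-q'+V)f_2,$$

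$$\partial_tf_2=\dot af_2'-\dot\vartheta(q+f_1)+f_1''+2q'f_1-2(\zeta+V)(q+f_1).$$

Pairing them with $q'$ and $qq'$ gives $|\dot a|+|\dot\vartheta|\lesssim\varepsilon^{1/2}$.

Next pair the first equation with $\chi_0(x/\Lambda)$, where $\Lambda\ge1$ and $\chi_0\in C_c^\infty$ equals one on $[-1,1]$. After one integration by parts in the term $f_2''$,

$$\frac d{dt}\int\chi_0(x/\Lambda)f_1\,dx=2\dot a-2b+O(\Lambda^{-1/2}\varepsilon^{1/2})+O_\Lambda(\varepsilon).$$

The integral on the left is $O_\Lambda(\varepsilon^{1/2})$. Integrate in time, let $\varepsilon\to0$, and then let $\Lambda\to\infty$. Uniformly on each passage,

$$a(t)-a(t')=-\frac12\int_{t'}^t\Pi\,ds+o(1).$$

Together with (26), this says that $a$ and $-\Pi/(2\varepsilon^{1/2})$ satisfy the integrated form of $\ddot a=-2\beta_j(a)$ in the slow time $\varepsilon^{1/2}t$, up to $o(1)$. By Gronwall's inequality the final position tends to $a_*$. Since $\|\zeta\|\to0$, the first claim follows.

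For the second, $\liminf\|u_{\rm echo}-q\|$ is at least the $L^2(-1,1)$ distance between $|\tanh(\cdot-a_*)|$ and $|\tanh|$. For small $a_*$ this distance is $\gtrsim|a_*|$. ∎

## V. Conclusions

Time reversal through different replicas succeeds up to times of order $\delta^{-1/2}$, apart from a logarithm, for every wave satisfying (2). No larger power of $1/\delta$ is possible for this class. The number of solitons and the formation of dispersive shocks do not affect the constants.

Optimality is proved for the class as a whole, through its one-soliton member. We do not claim that the power of $N$ in (24) is necessary for the particular input (5) at large $N$. Our criterion requires recovery of the full complex field, so the overall notch seen in Ref. [6] may reappear under weaker conditions. Whether the logarithm in (20) can be removed remains open.
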